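\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\Aut{\mathrm{Aut}}
\def\Alb{\mathrm{Alb}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Gal{\mathrm{Gal}}
\def\cor{\mathrm{cor}}
\def\ol{\overline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}

\begin{document}
\title{Strongly incompressible quadratic forms and division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $0$. An object over a function field $K/k$ is strongly incompressible if it is defined over no proper subfield of $K$ containing $k$. We prove that strongly incompressible quadratic forms of dimension $n$ exist in transcendence degree $d \geq 1$ if and only if $d \geq 3$ and $n \geq \max(5,d+1)$. We also construct strongly incompressible division algebras of every degree divisible by the cube of a prime. This answers a question of Reichstein for orthogonal groups and for the corresponding projective linear groups.
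\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over an algebraically closed field $k$ of characteristic $0$. A $G$-torsor over a finitely generated extension $K/k$ is \emph{strongly incompressible} if it does not descend to any field $K_0$ with $k \subset K_0 \subsetneq K$. In geometric terms, the associated generically free $G$-variety has no dominant equivariant rational maps to generically free $G$-varieties other than birational ones. The notion is due to Z. Reichstein \cite{Re04}. In \cite[\S 7.1]{Re10} he asks whether such torsors exist over fields of transcendence degree at least $2$, and singles out two cases: quadratic forms ($G = \mathrm{O}_n$) and central simple algebras ($G = \PGL_n$).

Earlier work deals with finite groups. Reichstein gave the first examples of curves in \cite{Re04}. M. Garcia-Armas \cite{GA16} determined all finite groups having a strongly incompressible curve; over our field $k$, they are the groups that do not embed in $\PGL_2$. He also reports examples of surfaces due to N. Fakhruddin and R. Pardini. The proofs for curves rest on the Hurwitz formula, which shows that a chain of compressions in genus $\geq 2$ must stop. There is no such monotonicity for quadratic forms or algebras, whose ramification along a divisor can be killed by an extension of the residue field. We know of no earlier strongly incompressible quadratic form or central simple algebra of positive transcendence degree over $k$.

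Our first result solves the existence problem for quadratic forms completely.

\begin{theorem}[see Theorem \ref{Thm_Forms} and Proposition \ref{Prop_Compressible}] \label{Main_Forms}
Let $n, d \geq 1$. There is a strongly incompressible quadratic form of dimension $n$ over some function field of transcendence degree $d$ over $k$ if and only if
$$
d \geq 3 \quad \textrm{and} \quad n \geq \max(5, d+1).
$$
In this range the form can be chosen so that not even its Witt class descends to a proper subfield.
\end{theorem}

The essential dimension of $\mathrm{O}_n$ is $n$ (see \cite{Re00}). Thus, for $n \geq 5$, strongly incompressible forms occur in every transcendence degree from $3$ up to one less than the essential dimension. The pair $(n,d) = (4,3)$ is a true exception.

For algebras, Reichstein observed that a cyclic algebra is never strongly incompressible in transcendence degree $\geq 2$. An example of squarefree degree would therefore produce a noncyclic division algebra of prime degree, and so settle Albert's problem. By the theorems of Wedderburn in degree $3$ and of P. Belmans and M. Van den Bergh \cite{BV26} in degree $5$, there is no example of degree dividing $30$. We show that examples exist as soon as the degree has a cubic factor.

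\begin{theorem}[see Theorem \ref{Thm_Algebras} and the end of Section \ref{Sect_Algebras}] \label{Main_Algebras}
Let $n$ be divisible by $p^a$, where $p$ is prime and $a \geq 3$. For every $d$ with $5 \leq d \leq 2a-1$, there is a strongly incompressible central division algebra of degree $n$ over the function field of a $d$-dimensional abelian variety over $k$.
\end{theorem}

The cases where $n$ is cube-free, or $d$ lies outside this range, are not decided here. In the language of \cite{Re04, GA16}, the two theorems have the following consequence.

\begin{corollary}
There is a strongly incompressible $\mathrm{O}_n$-variety with positive-dimensional quotient if and only if $n \geq 5$. The connected simple group $\PGL_n$ has one whenever $n$ is not cube-free.
\end{corollary}

The proofs use two methods. The first, developed in Section \ref{Sect_Reduction}, is reduction modulo $p$. A quadratic form reduces modulo $2$ to a symmetric bilinear form. Unlike quadratic forms in characteristic $0$, such forms have moduli \emph{locally for the \'etale topology}. We count these moduli and find that a general form distinguishes the general points of the special fiber, so a field of definition must have the full residue field. If the special fiber has no rational curves, it must then be the full field. Theorem \ref{Main_Forms} is proved in Section \ref{Sect_Forms}.

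The second method, in Sections \ref{Sect_Symbols} and \ref{Sect_Algebras}, climbs a flag of subvarieties of a simple abelian variety, starting from an example supplied by the first method. At each step, a corestriction argument shows that a field of definition has nonzero Albanese variety. This takes the place of the Hurwitz formula.

The idea of studying forms over complex function fields through a dyadic valuation and bilinear forms in characteristic $2$ comes from work of A. Chapman and J.-P. Tignol on linkage \cite{CT19}. Reduction modulo $p$ and differential forms were applied to essential dimension by B. Farb, M. Kisin and J. Wolfson \cite{FKW24}. The technique of following a field of definition of an algebra through successive residue fields appears in the lower bounds of S. Baek and A. Merkurjev \cite{BM12}.

\section{Notation and preliminaries}

Throughout, $k$ is algebraically closed of characteristic $0$, and $\ol{\QQ} \subset k$. A \emph{function field} is a finitely generated extension of an algebraically closed base field, and \emph{subfields} are required to contain the base field. Varieties are irreducible, and forms are nondegenerate. A \emph{general} point is a point of a suitable dense Zariski open set. For the dictionary between torsors and $G$-varieties, see \cite[\S 2]{GA16}.

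\begin{lemma} \label{Lemma_Abhyankar}
Let $W$ be an integral scheme of dimension $e$ which is smooth and projective over either an algebraically closed field $\kappa$, or a discrete valuation ring with algebraically closed residue field $\kappa$. Let $w$ be a valuation of its function field which is trivial on $\kappa$ in the first case, and extends the valuation of the base in the second. Suppose that the residue field of $w$ is a finite extension of the function field $F$ of an $(e-1)$-dimensional subvariety of an abelian variety over $\kappa$. Then $w$ is the valuation of a prime divisor on $W$.
\end{lemma}

\begin{proof}
Otherwise the center of $w$ has codimension $c \geq 2$, and the residue field of $w$ has transcendence degree $c-1$ over that of the center. By Abhyankar's theorem \cite[Prop. 3]{Ab56}, the residue field of $w$ is then a rational function field $F'(t)$, with $\kappa \subset F'$. Every map from $\PP^1_{F'}$ to an abelian variety is constant, so $F \subset F'$. This is impossible, since $F'(t)/F$ is finite.
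\end{proof}

We write $W(F)$ for the Witt group of symmetric bilinear forms over a field $F$. The following facts hold in all characteristics (see \cite[III.1, IV.1]{MH73}).
\begin{enumerate}
\item[(W1)] Each Witt class contains a unique anisotropic form, up to isometry.
\item[(W2)] $W(F)$ is generated by the classes $\langle a \rangle$, with the relations $\langle ab^2 \rangle = \langle a \rangle$, $\langle a \rangle + \langle -a \rangle = 0$, and $\langle a \rangle + \langle b \rangle = \langle a+b \rangle + \langle ab(a+b) \rangle$ for $a + b \neq 0$.
\item[(W3)] If $K$ has a discrete valuation with uniformizer $\pi$ and residue field $F$, there is a homomorphism $W(K) \to W(F)$ with $\langle u \rangle \mapsto \langle \ol{u} \rangle$ and $\langle \pi u \rangle \mapsto 0$ for all units $u$.
\end{enumerate}

A valuation $v$ on a division algebra $D$ has an associated graded ring $\gr D = \bigoplus_\gamma D_{v \geq \gamma}/D_{v > \gamma}$. Its part of degree $0$ is the residue algebra. We need one fact about it (see \cite{Mo89} and \cite[Ch. 8]{TW15}).
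\begin{enumerate}
\item[(G)] If $D$ is finite-dimensional over its center $K$ and the residue characteristic is $0$, then $\gr D$ is a graded division algebra with center $\gr K$, and $[\gr D : \gr K] = [D:K]$.
\end{enumerate}

\section{Reduction modulo $p$} \label{Sect_Reduction}

Fix a prime $p$ and an extension of the $p$-adic valuation to $\ol{\QQ}$, with valuation ring $\OO$ and residue field $\kappa = \ol{\mathbb{F}}_p$. Let $\mathcal{Z} \subset \PP^M_\OO$ be a smooth closed subscheme with geometrically integral fibers of dimension $m \geq 1$. We assume that the special fiber $Z_\kappa$ embeds in an abelian variety, and that the coordinate $z_0$ is not identically zero on $Z_\kappa$. Put $Z = \mathcal{Z}_k$ and $F = \kappa(Z_\kappa)$.

Fix $N \geq (m+1)p$, and let $V$ be the space of polynomials over $\kappa$ of degree $\leq N$ in $z_1/z_0, \ldots, z_M/z_0$. A \emph{lift} of $a \in V$ is a polynomial $\tilde{a}$ over $\OO$ of degree $\leq N$ reducing to $a$. We view $a$ in $F$ and $\tilde{a}$ in $k(Z)$.

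\begin{lemma} \label{Lemma_Reduction}
Let $a_1, \ldots, a_n \in V$ be nonzero in $F$, and choose lifts $\tilde{a}_i$.
\begin{enumerate}[\upshape(a)]
\item If the Witt class of $\langle \tilde{a}_1, \ldots, \tilde{a}_n \rangle$ descends to a proper subfield of $k(Z)$, then that of $\langle a_1, \ldots, a_n \rangle$ descends to a proper subfield of $F$.
\item If all $\tilde{a}_i$ lie in $K_0^\times k(Z)^{\times p}$ for a proper subfield $K_0$ of $k(Z)$, then all $a_i$ lie in $F_0^\times F^{\times p}$ for a proper subfield $F_0$ of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the subfield is given by a dominant rational map $Z \dashrightarrow Y$ which is not birational. This map, and the finitely many identities expressing the descent, are defined over a finitely generated $\ol{\QQ}$-subalgebra of $k$. Specializing at a general closed point of its spectrum preserves the identities, the dimension of $Y$ and, if it is finite, the degree of the map. We may thus assume that $k = \ol{\QQ}$.

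All the data, including $\mathcal{Z}$, are now defined over a number field. Let $k'$ be its compositum with the inertia field of $\ol{\QQ}/\QQ$. Then $k'$ is discretely valued with residue field $\kappa$; let $\pi$ be a uniformizer. Put $K = k'(Z)$ and $K_0 = k'(Y) \subsetneq K$. Let $v$ be the valuation of $K$ defined by $Z_\kappa$, let $v_0$ be its restriction to $K_0$, and let $F_0 \subset F$ be the residue field of $v_0$. Both valuations have $\pi$ as a uniformizer.

We claim that $F_0 \neq F$. Suppose that $F_0 = F$. Then $K_0$ has transcendence degree $m$ over $k'$, so $K/K_0$ is finite. The residue field of any extension $w$ of $v_0$ to $K$ is finite over $F_0 = F$. By Lemma \ref{Lemma_Abhyankar}, $w$ is the valuation of a prime divisor in the special fiber, so $w = v$. Hence $v$ is the only extension of $v_0$, and its ramification index and residue degree are both $1$. A discrete valuation has no defect in a separable extension, so $K = K_0$. This contradiction proves the claim.

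Part (a) follows because the maps (W3) for $K_0$ and $K$ are compatible. For part (b), apply the homomorphism $K^\times \to F^\times$ given by $\pi^i u \mapsto \ol{u}$, which sends $K_0^\times$ into $F_0^\times$.
\end{proof}

We next compare a tuple of functions at two different points. Let $Z^\circ \subset Z_\kappa \setminus \{z_0 = 0\}$ be a dense affine open set with \'etale coordinates $\xi_1, \ldots, \xi_m$, and put
$$
\Lambda = \kappa[\epsilon_1, \ldots, \epsilon_m]/(\epsilon_1^p, \ldots, \epsilon_m^p).
$$
The group $\Aut(\Lambda)$ of $\kappa$-algebra automorphisms has dimension $m(p^m-1)$. For a closed point $P \in Z^\circ$, divide the local ring at $P$ by the ideal generated by the $p$-th powers of its nonunits. Setting $\epsilon_i = \xi_i - \xi_i(P)$ identifies the quotient with $\Lambda$. We write $j_P$ for the quotient map. The coefficients of $j_P(a)$ depend regularly on $P$, and $j_P(h^p)$ is always a constant.

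If $P \neq Q$, then $(j_P, j_Q) \colon V \to \Lambda \times \Lambda$ is surjective. Indeed, polynomials of degree $\leq m(p-1)$ already map onto $\Lambda$ under $j_P$. If $\ell$ has degree $1$, with $\ell(P) = 1$ and $\ell(Q) = 0$, then $j_P(\ell^p) = 1$ and $j_Q(\ell^p) = 0$. So the image contains $\Lambda \times 0$, and likewise $0 \times \Lambda$.

\begin{lemma} \label{Lemma_Jets}
Let $\approx$ be a constructible equivalence relation on $(\Lambda^\times)^n$ whose classes have dimension $< (n-m)p^m$. For $a \in V^n$, let $\Sigma(a)$ be the set of pairs of distinct points $P, Q \in Z^\circ$ such that $\sigma(j_P a) \approx j_Q a$ for some $\sigma \in \Aut(\Lambda)$. Then $\dim \Sigma(a) < m$ for general $a$.
\end{lemma}

\begin{proof}
For fixed $\alpha$, the elements equivalent to some $\sigma(\alpha)$ form a set of dimension less than $m(p^m-1) + (n-m)p^m = np^m - m$. The pairs $(\alpha, \alpha')$ related in this way thus form a constructible set of codimension $\geq m+1$ in $\Lambda^n \times \Lambda^n$. By the surjectivity above, for fixed $P \neq Q$ the condition $(P,Q) \in \Sigma(a)$ has codimension $\geq m+1$ in $V^n$. The set of triples $(a,P,Q)$ with $(P,Q) \in \Sigma(a)$ therefore has dimension at most $\dim V^n + m - 1$. Now project to $V^n$.
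\end{proof}

\begin{remark} \label{Rem_Pairs}
Suppose that $F/F_0$ is finite and separable of degree $> 1$. It is induced by a finite \'etale map $U \to Y$, where $U \subset Z^\circ$ is a dense open set which can be taken as small as we wish. The pairs of distinct points $P, Q$ in a common fiber form a set of dimension $m$. For each such pair, the completed local rings at $P$ and $Q$ are both identified with that of their image. Hence there is $\sigma \in \Aut(\Lambda)$ with $\sigma(j_P b) = j_Q b$ for all regular functions $b$ on $Y$.
\end{remark}

Our first application will start the induction in Section \ref{Sect_Algebras}.

\begin{prop} \label{Prop_Kummer}
Suppose that $r > m \geq 2$. Let $a \in V^r$ be general, with arbitrary lifts $\tilde{a}_i$. If $K_0$ is a subfield of $k(Z)$ such that $\tilde{a}_i \in K_0^\times k(Z)^{\times p}$ for all $i$, then $K_0 = k(Z)$.
\end{prop}

\begin{proof}
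Write $\alpha \approx \alpha'$ if $\alpha'_i \in \kappa^\times \alpha_i$ for all $i$. The classes have dimension $r$, and $r < (r-m)p^m$ because $p^m \geq m+2$. So we may assume that $\dim \Sigma(a) < m$. We may also assume that $\dlog a_1 \wedge \cdots \wedge \dlog a_m \neq 0$.

If $K_0 \neq k(Z)$, Lemma \ref{Lemma_Reduction}(b) gives $a_i = b_i h_i^p$, where the $b_i$ lie in a proper subfield $F_0$ of $F$. The forms $\dlog b_i = \dlog a_i$ span $\Omega^1_{F/\kappa}$. Hence $\Omega^1_{F/F_0} = 0$, and $F/F_0$ is finite and separable. In Remark \ref{Rem_Pairs}, shrink $U$ and $Y$ so that the $b_i$ and $h_i$ are units. Then all the pairs considered there lie in $\Sigma(a)$, a contradiction.
\end{proof}

\section{Strongly incompressible quadratic forms} \label{Sect_Forms}

\subsection{Existence}

In this subsection $p = 2$. The exterior algebra $\Omega^*_{F/\kappa}$ is then commutative, and there is a homomorphism
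$$
w \colon W(F) \to (\Omega^*_{F/\kappa})^\times, \qquad \langle a \rangle \mapsto 1 + \dlog a,
$$
compatible with field extensions. This is the total Stiefel--Whitney class, written in terms of differentials. To see that it is well defined, we check (W2). The first two relations are clear. For the third, let $\alpha, \beta, \gamma$ be the logarithmic differentials of $a, b, a+b$. From $(a+b)\gamma = a\alpha + b\beta$ we get $\gamma \wedge (\alpha+\beta) = \alpha \wedge \beta$, and so $(1+\alpha)(1+\beta) = (1+\gamma)(1+\alpha+\beta+\gamma)$.

\begin{prop} \label{Prop_Witt}
Suppose that $n \leq 2^m$ and
\begin{equation} \label{Eq_Count}
\frac{n(n+1)}{2} < (n-m)\,2^m.
\end{equation}
Let $a \in V^n$ be general, with arbitrary lifts $\tilde{a}_i$. Then the Witt class of $\langle \tilde{a}_1, \ldots, \tilde{a}_n \rangle$ does not descend to any proper subfield of $k(Z)$.
\end{prop}

\begin{proof}
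Write $\alpha \approx \alpha'$ if the diagonal bilinear forms $\langle \alpha_1, \ldots, \alpha_n \rangle$ and $\langle \alpha'_1, \ldots, \alpha'_n \rangle$ are isometric over $\Lambda$. Let $g \in \GL_n(\Lambda)$ be an isometry, and let a bar denote the image in $\kappa$. Every nonunit of $\Lambda$ has square zero, so
$$
\alpha'_l = \sum_i g_{il}^2\, \alpha_i = \sum_i \ol{g}_{il}^{\,2}\, \alpha_i.
$$
Thus $\alpha'$ is determined by $\alpha$ and $\ol{g}$. The columns of $\ol{g}$ form an orthogonal basis for the nondegenerate form $\langle \ol{\alpha}_1, \ldots, \ol{\alpha}_n \rangle$. Choosing them one at a time, we see that such bases depend on at most $n + (n-1) + \cdots + 1$ parameters. By \eqref{Eq_Count}, Lemma \ref{Lemma_Jets} applies.

Put $b = \langle a_1, \ldots, a_n \rangle$ over $F$. For general $a$, the following conditions hold.
\begin{enumerate}[\upshape(i)]
\item $\dim \Sigma(a) < m$.
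\item The component of degree $m$ of $w(b)$ is nonzero.
\item The form $b$ is anisotropic.
\end{enumerate}
For (ii) and (iii), fix a point $P \in Z^\circ$. Nonvanishing at $P$ of the component in (ii) is an open condition on $j_P a$. It holds when $j_P a_i = 1 + \epsilon_i$ for $i \leq m$ and $j_P a_i = 1$ for $i > m$. Condition (iii) says that the $a_i$ are linearly independent over the subfield $F^2$ of squares. The local ring at $P$ is free over its subring of squares, with closed fiber $\Lambda$. So (iii) holds whenever the $j_P a_i$ are linearly independent over $\kappa$. This is an open condition, and it is nonempty because $n \leq 2^m$.

Suppose that the proposition fails. By Lemma \ref{Lemma_Reduction}(a), $b$ is Witt equivalent to $b_0 \otimes F$, where $b_0$ is an anisotropic form over a proper subfield $F_0$ of $F$. By (ii), the map $\Omega^m_{F_0/\kappa} \to \Omega^m_{F/\kappa}$ is nonzero. Hence $\Omega^1_{F/F_0} = 0$, and $F/F_0$ is finite and separable.

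Being anisotropic, $b_0$ is diagonalizable, and its entries are linearly independent over $F_0^2$. By separability, $F_0$ and $F^2$ are linearly disjoint over $F_0^2$, so $b_0 \otimes F$ is still anisotropic. Now (iii) and (W1) give an isometry $b \cong b_0 \otimes F$. In Remark \ref{Rem_Pairs}, shrink $U$ and $Y$ so that the entries of $b$ and $b_0$ are units and this isometry is defined over $U$. Then all the pairs considered there lie in $\Sigma(a)$, contradicting (i).
\end{proof}

\begin{theorem} \label{Thm_Forms}
Let $d \geq 3$ and $n \geq \max(5,d+1)$. Let $E$ be an elliptic curve over $\QQ$ with good reduction at $2$. There is a quadratic form of dimension $n$ over $k(E^d)$ whose Witt class does not descend to any proper subfield.
\end{theorem}

\begin{proof}
Let $\mathcal{Z}$ be the abelian scheme with generic fiber $E^d$, so that $m = d$. Put $n_0 = \max(5,d+1)$, and note that $n_0 \leq 2^d$. For $d = 3$, inequality \eqref{Eq_Count} for $n_0$ reads $15 < 16$. For $d \geq 4$ it reads $(d+1)(d+2)/2 < 2^d$, which holds for $d = 4$ and hence for all larger $d$. Proposition \ref{Prop_Witt} thus provides a form $q$ of dimension $n_0$ with the required property. Adding $n-n_0$ copies of $\langle 1 \rangle$ changes the Witt class of $q$ by a class defined over $k$, so it preserves this property.
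\end{proof}

\subsection{Nonexistence}

\begin{prop} \label{Prop_Compressible}
Let $q$ be a quadratic form of dimension $n$ over a function field $K/k$ of transcendence degree $d \geq 1$. If $n \leq d$, or $d \leq 2$, or $(n,d) = (4,3)$, then $q$ descends to a proper subfield.
\end{prop}

\begin{proof}
It suffices to find a decomposition
\begin{equation} \label{Eq_Decomposition}
q \cong q_1 \perp \lambda q_2,
\end{equation}
where $\lambda \in K^\times$, and $q_1, q_2$ are defined over a subfield $K_1$ of transcendence degree $< d$. Indeed, $q$ then descends to both $K_1(\lambda)$ and $K_1(\lambda^3)$. If the first of these is $K$, then $\lambda$ is transcendental over $K_1$, and the second is a proper subfield.

If $n \leq d$, any diagonalization gives \eqref{Eq_Decomposition}. Summands $\langle 1 \rangle$ can be absorbed in $q_1$. So in the other cases we may assume that $q$ does not represent $1$; in particular, $q$ is anisotropic. By the Tsen--Lang theorem, forms of dimension $> 2^d$ over $K$ are isotropic, whence $n < 2^d$. This leaves the pairs $(n,d) = (3,2)$ and $(4,3)$.

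Let $\delta \in K^\times$ represent the determinant of $q$. We are free to multiply $\delta$ by a square, and $-1$ is a square. We will use the following observation: if $c$ is in the square class of a nonzero element $x^2 + \delta y^2$, then after multiplying $c$ and $\delta$ by squares we have $c \in \{1, \delta, 1+\delta\}$.

Case 1: $(n,d) = (3,2)$. The form $q \perp \langle -1, -\delta \rangle$ is isotropic, so $q(z) = x^2 + \delta y^2$ has a nontrivial solution. If $z = 0$, we may take $\delta = 1$, and we let $c$ be any nonzero value of $q$. If $z \neq 0$, we let $c = q(z)$ and apply the observation. Either way, $q$ represents an element $c \neq 0$ such that $K_1 = k(c,\delta)$ has transcendence degree $\leq 1$. Then $q \cong \langle c \rangle \perp \lambda \langle 1, c\delta \rangle$ for some $\lambda$.

Case 2: $(n,d) = (4,3)$. The $9$-dimensional form $q \perp \delta q \perp \langle -1 \rangle$ is isotropic. Hence there are vectors $z, z'$, not both zero, with
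$$
q(z) + \delta\, q(z') = \varepsilon, \qquad \varepsilon \in \{0,1\}.
$$
Suppose first that $z = xz''$ and $z' = yz''$, and put $c = q(z'') \neq 0$. Then $c(x^2 + \delta y^2) = \varepsilon$. If $\varepsilon = 0$ we may take $\delta = 1$, and if $\varepsilon = 1$ we apply the observation. So we may assume that $k(c,\delta)$ has transcendence degree $\leq 1$. We have $q \cong \langle c, c' \rangle \perp \lambda \langle 1, cc'\delta \rangle$ for some $c'$ and $\lambda$, and we take $K_1 = k(c,c',\delta)$.

Suppose now that $z, z'$ are linearly independent, and let $s$ be their inner product. If $s \neq 0$, replace $(z',\delta)$ by $(z'/s, \delta s^2)$. We may thus assume that $s \in \{0,1\}$. With $c = q(z)$, the restriction of $q$ to the plane spanned by $z, z'$ is the form $q_1$ with matrix
$$
\left(\begin{array}{cc}
c & s\\
s & (\varepsilon - c)/\delta
\end{array}\right).
$$
It is nondegenerate because $q$ is anisotropic, and it is defined over $K_1 = k(c,\delta)$. Hence $q \cong q_1 \perp \lambda \langle 1, \delta \det q_1 \rangle$ for some $\lambda$, as required.
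\end{proof}

This completes the proof of Theorem \ref{Main_Forms}.

\section{Tensor products of symbol algebras} \label{Sect_Symbols}

We return to an arbitrary prime $p$. Fix integers $r > m \geq 2$ and powers $n_1, \ldots, n_r > 1$ of $p$. Put $d = r+m$ and $n = n_1 \cdots n_r$. Let $N \geq (m+1)p$ be a multiple of $n$.

\begin{constr} \label{Constr_Algebra}
Let $X$ be a simple abelian variety of dimension $d$ which comes from an abelian scheme $\mathcal{X} \subset \PP^M_\OO$. For instance, one may take an abelian variety with complex multiplication of primitive type, since these have potentially good reduction \cite{ST68}. Choose the coordinate $z_0$ so that it cuts out a smooth divisor on $X$ and is not identically zero on the special fiber.

For $1 \leq i \leq r$, choose homogeneous polynomials over $\OO$, namely $g_i$ of degree $(r+2-i)N$ and $s_i$ of degree $N$. Let $T_i$ and $U_i$ be the divisors that they cut out on $X$, and put
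$$
t_i = g_i/z_0^{\deg g_i}, \qquad u_i = s_i/z_0^N.
$$
We impose three conditions.
\begin{enumerate}[\upshape(i)]
\item The divisors $T_i$, $U_i$ and $\{z_0 = 0\}$ are smooth and cross normally.
\item The subscheme $\mathcal{Z} = \{g_1 = \cdots = g_r = 0\}$ of $\mathcal{X}$ satisfies the assumptions of Section \ref{Sect_Reduction}.
\item The reductions of $u_1, \ldots, u_r$ are general in the sense of Proposition \ref{Prop_Kummer}.
\end{enumerate}
These can be met by choosing first the $g_i$ and then the $s_i$. Indeed, by Bertini's theorem, each choice only has to be general both over $\ol{\QQ}$ and after reduction. This is possible because the $\OO$-points of an affine space that reduce into a given nonempty open set are Zariski dense.

Let $K = k(X)$, and define the algebra of degree $n$
$$
D = (t_1,u_1)_{n_1} \otimes_K \cdots \otimes_K (t_r,u_r)_{n_r}.
$$
Its $i$-th factor has generators $x_i, y_i$ with $x_i^{n_i} = t_i$, $y_i^{n_i} = u_i$ and $x_i y_i = \zeta^{n/n_i} y_i x_i$, where $\zeta$ is a primitive $n$-th root of $1$.
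\end{constr}

For $0 \leq j \leq r$, let $Z_j = T_1 \cap \cdots \cap T_j$. Thus $Z_0 = X$, and $Z_r$ is the variety $Z$ of Section \ref{Sect_Reduction}. Put
$$
B_j = k(Z_j), \qquad L_j = B_j(y_1, \ldots, y_j), \qquad H_j = \Gal(L_j/B_j) = \langle \sigma_1, \ldots, \sigma_j \rangle,
$$
where $\sigma_i$ multiplies $y_i$ by $\zeta^{n/n_i}$ and fixes the other generators. Let $W_j$ be the normalization of $Z_j$ in $L_j$, and let $h$ denote the pullback of the hyperplane class.

\begin{lemma} \label{Lemma_Geometry}
Let $0 \leq j \leq r$.
\begin{enumerate}[\upshape(a)]
\item The variety $W_j$ is smooth, and $|H_j| = n_1 \cdots n_j$. The reduced preimages in $W_j$ of the $T_i$ $(i > j)$ and of all the $U_i$ are smooth ample divisors crossing normally. Any positive-dimensional intersection of them is connected, and remains so after pullback along an isogeny $X' \to X$.
\item The canonical class of $W_j$ is numerically a nonnegative multiple of $h$.
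\item The natural map $\Alb(W_j) \to X$ is an isogeny.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $W_j$ is obtained from $X$ by taking $j$ smooth ample divisors in succession, and then $j$ cyclic covers. The $i$-th cover is totally ramified along the smooth nonempty divisor $U_i$, and is \'etale elsewhere. Such covers preserve connectedness, and so does passing to an ample divisor in dimension $\geq 2$. The same description holds over $X'$. Together with condition (i), this gives (a). Part (b) follows from the adjunction and ramification formulas.

The direct image of $\OO_{W_j}$ on $Z_j$ is the sum of $\OO_{Z_j}$ and negative powers of the hyperplane bundle. Since $\dim Z_j \geq 2$, the theorems of Kodaira and Lefschetz give $H^1(X,\OO_X) \cong H^1(Z_j,\OO_{Z_j}) \cong H^1(W_j,\OO_{W_j})$. This proves (c).
\end{proof}

The flag $Z_0 \supset \cdots \supset Z_j$ defines a valuation $v_j$ on $K$, with residue field $B_j$. Its value group $\Gamma_j \cong \ZZ^j$ has basis $v_j(t_1), \ldots, v_j(t_j)$. Extend $v_r$ to $D$ by setting $v_r(y_i) = 0$ and $v_r(x_i) = v_r(t_i)/n_i$, and taking the minimum over the monomial basis. The associated graded ring is the twisted Laurent polynomial ring
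$$
L_r[x_1^{\pm 1}, \ldots, x_r^{\pm 1}],
$$
in which $x_i$ acts on $L_r$ by $\sigma_i$. This ring is a domain, so $v_r$ is a valuation and $D$ is a division algebra. By coarsening, each $v_j$ extends to $D$. Its value group $\Delta_j$ has basis $v_j(x_1), \ldots, v_j(x_j)$, and its residue algebra is
$$
D_j = \bigotimes_{i > j} (t_i,u_i)_{n_i} \quad \textrm{over the center } L_j.
$$

Suppose from now on that $D = D^0 \otimes_{K^0} K$, where $K^0$ is a subfield of $K$ and $D^0$ is central simple over $K^0$. Restricting $v_j$ to $K^0$ and $D^0$, we obtain value groups $\Gamma_j^0$, $\Delta_j^0$, a residue field $B_j^0$ and a residue algebra $D_j^0$. Let $L_j^0$ be the center of $D_j^0$. The exponent of $D^0$ may be larger than that of $D$, so it is not formal that the residual data descend. The ramification of $L_r/B_r$ along the $U_i$ ensures that they do.

\begin{prop} \label{Prop_Residues}
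Let $0 \leq j \leq r$.
\begin{enumerate}[\upshape(a)]
\item The index of $\Gamma_j^0$ in $\Gamma_j$ is finite and prime to $p$.
\item We have $L_j = L_j^0 \otimes_{B_j^0} B_j$ and $D_j = D_j^0 \otimes_{L_j^0} L_j$. The field $L_j^0$ is $H_j$-stable, and is Galois over $B_j^0$ with group $H_j$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $v_j$, the natural map
\begin{equation} \label{Eq_Graded}
\gr D^0 \otimes_{\gr K^0} \gr K \longrightarrow \gr D
\end{equation}
is an isomorphism. Indeed, by (G), its source is graded simple and both sides have rank $n^2$. In particular, $\Delta_j^0 + \Gamma_j = \Delta_j$.

(a) Since $\Gamma_j$ is a quotient of $\Gamma_r$, it suffices to treat $j = r$; we drop this subscript. We have $\Gamma \subset p\Delta$, so $\Delta^0 + p\Delta = \Delta$. Hence $\Delta^0$ has finite index prime to $p$ in $\Delta$. Choose a positive integer $c \equiv 1 \bmod n$ with $c\Delta \subset \Delta^0$. Then $\gr D^0$ contains elements $X_i = \lambda_i x_i^c$, with $\lambda_i \in L^\times$.

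Let $\mathcal{L} = L[t_1^{\pm 1}, \ldots, t_r^{\pm 1}]$ be the part of $\gr D$ with degrees in $\Gamma$. This ring is commutative, and $H$ acts on it with fixed ring $\gr K$. Conjugation by $X_i$ induces $\sigma_i$ on $\mathcal{L}$, so $\mathcal{L}^0 = \mathcal{L} \cap \gr D^0$ is $H$-stable. By \eqref{Eq_Graded}, $\mathcal{L}^0$ spans $\mathcal{L}$ over $\gr K$, so $H$ acts faithfully on $\mathcal{L}^0$. The $H$-invariant elements of $\mathcal{L}^0$ are central in $\gr D^0$, so they form $\gr K^0$. The part of $\mathcal{L}^0$ of degree $0$ is $L^0$.

We claim that $H$ acts faithfully on $L^0$. Suppose that some $g \in H$ of order $p$ acts trivially on it. For a nonzero homogeneous $y \in \mathcal{L}^0$, the ratio $g(y)/y \in L^0$ is then a $p$-th root of $1$ depending only on the degree of $y$. We obtain a homomorphism $\varphi \colon \Delta^0 \cap \Gamma \to \mu_p$, which is nontrivial because $H$ acts faithfully on $\mathcal{L}^0$. Let $\mathrm{N}_i$ be the norm for $\langle \sigma_i \rangle$. Since $X_i^{n_i} = \mathrm{N}_i(\lambda_i)\, t_i^c$, we have
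$$
\varphi(c\, v(t_i)) = \mathrm{N}_i(\rho), \qquad \textrm{where } \rho = g(\lambda_i)/\lambda_i.
$$
The reduced preimage $R_i$ of $U_i$ in $W_r$ is irreducible by Lemma \ref{Lemma_Geometry}(a), since $m \geq 2$. So $R_i$ is $H$-stable, and $\rho$ is a unit along it; let $\ol{\rho} \in k(R_i)$ be its restriction. As $\sigma_i$ acts trivially on $R_i$, we get $\varphi(c\,v(t_i)) = \ol{\rho}^{\,n_i}$. In particular, $\ol{\rho}$ is a constant. The identity $\rho \cdot g(\rho) \cdots g^{p-1}(\rho) = 1$ now gives $\ol{\rho}^{\,p} = 1$, and hence $\varphi(c\,v(t_i)) = 1$. Thus $\varphi$ is trivial on $c\Gamma$, whose index in $\Delta^0 \cap \Gamma$ is prime to $p$. This contradiction proves the claim.

By the claim and Hilbert's Theorem 90, every nonzero homogeneous element of $\mathcal{L}^0$ becomes $H$-invariant after multiplication by a suitable nonzero element of $L^0$. Therefore $\Gamma^0 = \Delta^0 \cap \Gamma$. This group contains $c\Gamma$, and (a) follows.

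(b) The order of $(\Delta_j^0 \cap \Gamma_j)/\Gamma_j^0$ divides $n^2$ by (G), and is prime to $p$ by (a). So this group is trivial, and the part of \eqref{Eq_Graded} of degree $0$ reads $D_j^0 \otimes_{B_j^0} B_j = D_j$. Taking centers gives both formulas. Conjugation by nonzero homogeneous elements of $\gr D^0$ preserves $L_j^0$. It induces every element of $H_j$ on $L_j$, because $\Delta_j^0 + \Gamma_j = \Delta_j$. Thus $L_j^0$ is $H_j$-stable. The action is faithful and $[L_j^0 : B_j^0] = |H_j|$ by the first formula.
\end{proof}

\section{Strongly incompressible division algebras} \label{Sect_Algebras}

\begin{theorem} \label{Thm_Algebras}
The division algebra $D$ of Construction \ref{Constr_Algebra} is strongly incompressible.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{Sect_Symbols}, and prove that $B_j^0 = B_j$ by descending induction on $j$. For $j = 0$ this says that $K^0 = K$.

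By Proposition \ref{Prop_Residues}(b), the field $L_r^0$ contains an eigenvector for $H_r$ with the same character as $y_i$. It equals $b\,y_i$ for some $b \in B_r^\times$, and its $n_i$-th power $b^{n_i} u_i$ lies in $B_r^0$. Proposition \ref{Prop_Kummer} now gives $B_r^0 = B_r$.

Let $j < r$, and assume that $B_{j+1}^0 = B_{j+1}$. Write $W, L, L^0, H$ for $W_j, L_j, L_j^0, H_j$, and note that $\dim W \geq 3$. Let $S \subset W$ be the preimage of $T_{j+1}$, let $w$ be its valuation, and let $w^0$ be the restriction of $w$ to $L^0$. Identify $\mu_n$ with $\ZZ/n\ZZ$ by means of $\zeta$. By Proposition \ref{Prop_Residues}(b), the class $\alpha \in H^2(L,\ZZ/n\ZZ)$ of $D_j$ is the restriction of the class $\alpha^0 \in H^2(L^0,\ZZ/n\ZZ)$ of $D_j^0$.

\medskip
\emph{Step 1. The extension $L/L^0$ is finite, and the residue field of $w^0$ is $k(S)$.}

The valuation $v_{j+1}$ is the composite of $v_j$ and $w|_{B_j}$. Hence $w|_{B_j^0}$ has residue field $B_{j+1}^0 = B_{j+1}$. By Proposition \ref{Prop_Residues}(a), its value group has finite index prime to $p$ in that of $w|_{B_j}$. Since $w$ is unramified over $B_j$, the ramification index of $w^0$ over $B_j^0$ is prime to $p$. It also divides $|H|$, so it equals $1$.

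As $S$ is irreducible, $w^0$ is $H$-invariant. It is therefore the only extension of $w|_{B_j^0}$ to $L^0$, and its residue field has degree $|H|$ over $B_{j+1}$. This residue field is contained in $k(S)$, which has the same degree, so the two are equal. Since $w^0$ is nontrivial, $L^0$ has transcendence degree at least $\dim S + 1 = \dim W$.

\medskip
\emph{Step 2. Among the extensions of $w^0$ to $L$, the class $\alpha$ ramifies exactly at $w$.}

We have $\partial_w \alpha = \pm (n/n_{j+1})\,(u_{j+1})$ in $H^1(k(S),\ZZ/n\ZZ)$. This is nonzero, because $u_{j+1}$ has a simple zero on $S$.

Let $w'$ be any extension of $w^0$. Its residue field is finite over $k(S)$ by Step 1, and hence over $k(Z_{j+1})$. By Lemma \ref{Lemma_Abhyankar}, $w'$ is the valuation of a prime divisor $S' \subset W$, and there is a dominant rational map $S' \dashrightarrow S$. Suppose that $\alpha$ ramifies along $S'$ and that $S' \neq S$. Then $S'$ is the preimage of some $T_i$ with $i > j+1$, or of some $U_i$ with $i > j$. By our choice of degrees, $S \equiv \ell h$ and $S' \equiv \ell' h$ numerically, with $0 < \ell' < \ell$.

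Write $K_W \equiv ch$ with $c \geq 0$, and put $e = \dim S$. Both $S$ and $S'$ are smooth with ample canonical class, and
$$
K_{S'}^e = (c+\ell')^e\, \ell'\, h^{e+1} < (c+\ell)^e\, \ell\, h^{e+1} = K_S^e.
$$
This is impossible, since pluricanonical forms on $S$ pull back injectively to $S'$.

\medskip
\emph{Step 3. A smooth projective model $Y$ of $L^0$ has $\Alb(Y) \neq 0$.}

We use the compatibility of residues with corestriction (see \cite[II.8]{GMS03}): for a discrete valuation $\omega$ of $L^0$ that is trivial on $k$,
\begin{equation} \label{Eq_Cores}
\partial_\omega \circ \cor_{L/L^0} = \sum_{\omega' \mid \omega} \cor_{k(\omega')/k(\omega)} \circ \partial_{\omega'},
\end{equation}
where $k(\omega)$ denotes the residue field.

Choose a continuous surjection $\beta \colon \pi_1(X) \to \ZZ_p$, and view it as a character of the absolute Galois group of $L$. Since $X$ is proper, $\beta$ is unramified at every discrete valuation of $L/k$. Applying \eqref{Eq_Cores} modulo all powers of $p$, we see that $\cor_{L/L^0}(\beta)$ is unramified along every prime divisor of $Y$. By purity, it factors through $\pi_1(Y)$.

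Suppose that $\Alb(Y) = 0$. Then the abelianization of $\pi_1(Y)$ is finite, so $\cor_{L/L^0}(\beta) = 0$. Let $\beta_n$ be the reduction of $\beta$ modulo $n$. The projection formula gives
$$
\cor_{L/L^0}(\alpha \cup \beta_n) = \alpha^0 \cup \cor_{L/L^0}(\beta_n) = 0.
$$
Now apply \eqref{Eq_Cores} with $\omega = w^0$. By Step 2, only the term for $w$ can be nonzero. By Step 1, the corestriction in that term is the identity. Hence
$$
(n/n_{j+1})\,(u_{j+1}) \cup \beta_n|_{S} = 0 \quad \textrm{in } H^2(k(S),\ZZ/n\ZZ).
$$
Let $R$ be the preimage of $U_{j+1}$ in $S$. Taking the residue along $R$, we get $(n/n_{j+1})\,\beta_n|_R = 0$. Thus $\beta|_R$ is trivial modulo $p$. In other words, the isogeny $X' \to X$ of degree $p$ defined by $\beta$ splits over $R$. But $\dim R \geq 1$, so this contradicts Lemma \ref{Lemma_Geometry}(a).

\medskip
\emph{Step 4. Conclusion.}

By Lemma \ref{Lemma_Geometry}(c), $\Alb(W)$ is isogenous to the simple abelian variety $X$. The map $\Alb(W) \to \Alb(Y)$ is surjective and its target is nonzero, so it is an isogeny. Choose an integer $\nu \geq 1$ killing its kernel. Then the composite of $W \to X$ with multiplication by $\nu$ factors rationally through $Y$. Hence the function field of the image $\nu Z_j \subset X$ is contained in $L^0 \cap B_j = B_j^0$.

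The extension $B_j/k(\nu Z_j)$ is Galois. Its group consists of the translations by those $\nu$-torsion points of $X$ that preserve $Z_j$. So $B_j^0$ is the fixed field of a group $\Theta$ of translations.

Let $\theta \in \Theta$. It extends to an automorphism of $L = L^0 \otimes_{B_j^0} B_j$ over $L^0$. This automorphism fixes $\alpha$ and permutes the extensions of $w^0$. By Step 2 it fixes $w$, and by Step 1 it acts trivially on $k(S)$. Thus $\theta$ preserves $Z_{j+1}$ and restricts to the identity on it. A translation with a fixed point is trivial, so $\Theta$ is trivial and $B_j^0 = B_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main_Algebras}]
We may enlarge $a$ so that the given degree is $p^a n'$, with $n'$ prime to $p$. Put $r = \lfloor d/2 \rfloor + 1$ and $m = d-r$. The inequalities $5 \leq d \leq 2a-1$ give $2 \leq m < r \leq a$. Apply Construction \ref{Constr_Algebra} with $n_1 = p^{a-r+1}$ and $n_2 = \cdots = n_r = p$. By Theorem \ref{Thm_Algebras}, we obtain a strongly incompressible division algebra $D$ of degree $p^a$ over $K = k(X)$.

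Let $f_1, f_2$ be part of a system of local parameters at a point of $X$. Then $D' = (f_1,f_2)_{n'}$ is a division algebra, and so is $A = D \otimes_K D'$. Suppose that $A$ descends to an algebra $A^0$ over a subfield $K^0$. The $p$-primary factor of $A^0$ has degree $p^a$, and its extension to $K$ is Brauer equivalent to $D$, hence isomorphic to $D$. Therefore $K^0 = K$.
\end{proof}

\end{document}
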